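\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tI}{\widetilde{\mathcal{I}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\mc}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\vol}{\,\mathrm{vol}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dist}{\mathrm{dist}_G}

\title{On the Completeness of Spaces of Immersed Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

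\begin{document}
\maketitle

\begin{abstract}
Reparametrization-invariant Sobolev metrics of high enough order are known to be complete on closed curves and, once mean curvature weights are inserted, on closed surfaces in Euclidean space. Bauer, Maor and Wirth conjectured that complete weighted metrics exist on the immersions of any closed $m$-manifold into any manifold of bounded geometry, at every real order $k>\frac m2+1$. We prove this conjecture, including its assertions on minimizing geodesics and on shape space. A single weight, placed on the first-order term, is enough.
\end{abstract}

\section{Introduction}
\subsection{Background}

A Sobolev metric on a space of immersions $f:M\to N$ measures a deformation of $f$ using the covariant derivative and the volume that $f$ induces. Such a metric is invariant under reparametrization, so it gives a distance between unparametrized submanifolds. This is the reason for its use in shape analysis \cite{BHM11}. Since the induced geometry may degenerate along a path, completeness is a delicate matter. Moreover, the Hopf--Rinow theorem fails in infinite dimensions, and the existence of minimizing geodesics needs a separate proof.

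Around 2013, Mumford conjectured that Sobolev metrics of sufficiently high order are geodesically complete (see \cite{BMW25} for the history). For closed curves, completeness was proved at integer orders $k\ge2$ in Euclidean space \cite{BMM14,Br15} and in manifolds of bounded geometry \cite{BMM23}, and at real orders $k>3/2$ in Euclidean space \cite{BHM24}. Open curves can shrink to a point along a path of finite length, and Gelman and Maor \cite{GM26} determined the resulting completion for real-valued curves.

The first result beyond curves is due to Bauer, Maor and Wirth \cite{BMW25}. For closed surfaces in $\R^d$ and integers $k\ge3$, they proved completeness of the metric
\begin{equation}\label{eq:BMW}
\int_M |h|^2+|\mc|^4\big(|\nabla h|^2+|\nabla^2h|^2\big)+|\nabla^kh|^2\vol,
\end{equation}
where $\mc$ is the mean curvature. They also proposed a precise form of Mumford's conjecture. To state it, let $\I^l=\I^l(M,N)$ be the space of immersions of class $H^l$, let $\Diff^k(M)$ be the group of $H^k$-diffeomorphisms, and let $\Sh^k=\I^k/\Diff^k(M)$ be the shape space.

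\begin{conj}[\cite{BMW25}]\label{conj}
Let $M$ be a closed $m$-manifold, and let $N$ be a Riemannian manifold of bounded geometry with $\dim N>m$. For every real $k>\frac m2+1$ there is a reparametrization-invariant, mean-curvature weighted Sobolev metric $G$ of order $k$ with the following properties.
\begin{enumerate}[(a)]
\item $(\I^k,\dist)$ is a complete metric space.
\item $(\I^l,G)$ is geodesically complete for every $l\ge k$, including $l=\infty$.
\item Points in the same component of $\I^k$ are joined by a minimizing geodesic.
\item $\Sh^k$ is a complete metric space for the distance $\inf_\varphi\dist(f_0,f_1\circ\varphi)$.
\item For $[f_0],[f_1]$ in the same component, this infimum is attained.
\item Points in the same component of $\Sh^k$ are joined by a shortest path.
\end{enumerate}
\end{conj}

They expected their method to reach integer orders in Euclidean space. They singled out curved targets and non-integer orders as the harder cases, the latter because a fractional Michael--Simon inequality is not available in this generality. In this paper we prove the conjecture in all cases.

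\subsection{Main result}

Write $k=j+\alpha$, with $j$ an integer and $0\le\alpha<1$. For an immersion $f:M\to(N,\bar g)$, let $\nabla$ be the induced connection on $f^*TN$-valued tensors, $\Delta=\nabla^*\nabla$ its Laplacian, and $\mc=\operatorname{tr}\nabla df$. We consider the metric
\begin{equation}\label{eq:G}
G_f(h,h)=\int_M |h|^2+\big(1+|\mc|^2\big)^{q/2}|\nabla h|^2+\big|(1+\Delta)^{\alpha/2}\nabla^jh\big|^2\vol .
\end{equation}
For $m=1$ we take $q=0$. For $m\ge2$ we take $q=m$ or, more generally, any integer $q$ with
\begin{equation}\label{eq:q}
q\ge m,\qquad q\,(m+4-2k)<2m .
\end{equation}

\begin{theorem}\label{thm:main}
Let $M$ be a closed manifold of dimension $m\ge1$, and let $N$ have bounded sectional curvature and positive injectivity radius. For every real $k>\frac m2+1$, formula \eqref{eq:G} defines a strong, reparametrization-invariant Riemannian metric on $\I^k$ that satisfies (a)--(f) of Conjecture~\ref{conj}. It is of class $C^\infty$ if $q$ is even, and of class $C^3$ if $q$ is odd.
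\end{theorem}

An even $q$ is available unless $m\ge3$ is odd and $k\le\frac m2+1+\frac1{m+1}$. In particular, one is available at every integer order. For surfaces, the theorem removes the weighted second-order term from \eqref{eq:BMW} and lowers the remaining weight from $|\mc|^4$ to $|\mc|^2$. We make no claim about unweighted metrics when $m\ge2$.

The placement of the weight is suggested by an observation of Gelman and Maor \cite[Lemmas 3.5--3.6]{GM26}. On a curve of length $\ell$, the term of order $k$ charges a change of shape with the factor $\ell^{3-2k}$, but does not see dilations. A short curve is therefore rigid, except for a mode that is visible only at first order. A similar scaling holds for the set $\Omega$ on which $|\nabla h|$ exceeds half of its maximum, in place of the whole curve. If $\Omega$ is small and carries little mean curvature, then the top-order term is at least
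\[
c\,|\Omega|^{(m+2-2k)/m}\,\|\nabla h\|_{L^\infty}^2
\]
(Lemma~\ref{lem:scaling}); for $m=1$ the exponent is $3-2k$. Otherwise the first-order term is large. Thus $G$ controls $\|\nabla h\|_{L^\infty}$ with a constant independent of $f$.

As in \cite{BMW25}, the mean curvature enters through a Michael--Simon inequality. We need only its first-order version. The fractional order is handled by an extension of Hamilton's interpolation inequalities whose constants do not depend on the geometry (Lemma~\ref{lem:interp}). The passage from estimates on metric balls to (a)--(f) follows the scheme of \cite{BMM14,Br15,BMW25}.

Section~\ref{sec:prelim} sets up the metric. Section~\ref{sec:est} contains the estimates, Section~\ref{sec:proof} deduces the theorem for $m\ge2$, and Section~\ref{sec:curves} treats curves.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:curves} we assume $m\ge2$, so that $j\ge2$. We take $M$ to be connected; otherwise the estimates are applied on each component. If $M$ is oriented, $\Diff^k(M)$ may be replaced throughout by its orientation-preserving subgroup. Note that $N$ is complete, since its injectivity radius is positive.

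We first pass to an open subset of a Hilbert space, by a reflection device familiar from harmonic maps. Embed $N$ as a closed submanifold of some $\R^D$, not necessarily isometrically. Let $O$ be a tubular neighborhood that is invariant under the reflection $\iota$ of the normal fibers. Extend $\bar g$ to $O$ and average it over $\iota$. Then $N$ is totally geodesic in $O$. The set $\tI^r=\I^r(M,O)$ is open in $H^r=H^r(M,\R^D)$ for $r>\frac m2+1$. Formula \eqref{eq:G} makes sense on $\tI^k$, and restricts to the original formula on the closed submanifold $\I^k$.

Fix a smooth metric on $M$, with Levi-Civita connection $\partial$. The norms of $L^p$, $W^{i,p}$ and $H^r$ refer to this metric and to the Euclidean metric of $\R^D$. We write $L^p(f)$ for the norms induced by $f$, and $\|h\|_f=G_f(h,h)^{1/2}$. A subset of $\tI^k$ is \emph{nondegenerate} if its elements take values in one compact subset of $O$ and satisfy $c|v|\le|df(v)|\le c^{-1}|v|$ for one $c>0$. It is \emph{controlled} if it is also bounded in $H^k$.

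On vector fields along $f$ and on tensors, respectively, we have
\begin{equation}\label{eq:conn}
\nabla h=\partial h+\Gamma^0_fh,\qquad \nabla U=\partial U+\Gamma_fU .
\end{equation}
Here $\Gamma_f^0$ is a smooth function of $(x,f,\partial f)$. Both $\Gamma_f$ and $\mc$ are affine in $\partial^2f$, with coefficients that are smooth functions of $(x,f,\partial f)$.

By \eqref{eq:q} we may fix $k'$ and $p$ such that
\[
\max\big(\tfrac m2+1,\,k-\tfrac12\big)<k'<k,\qquad q<p<\infty,\qquad H^{k'-2}\subset L^p .
\]
Multiplication $H^a\times H^b\to H^c$ is bounded if $c\le\min(a,b)$, $a+b>0$ and $a+b-c>\frac m2$ \cite{BH21}. Hence, for $r\in\{k',k\}$ and $i\le j$,
\begin{equation}\label{eq:nablasmooth}
\tI^r\to\mathcal L(H^r,H^{r-i}),\quad f\mapsto\nabla^i_f,\qquad\text{is smooth.}
\end{equation}
We also use that composition and inversion of $H^k$-diffeomorphisms preserve $H^k$, and that composition $H^k\times\Diff^k(M)\to H^k$ is continuous \cite{IKT13}.

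We define the fractional term through quadratic forms. Let $\fa$ and $\fb$ be inner products on the $H^1$- and $L^2$-sections of a fixed bundle, equivalent to the standard ones. Let $L$ be the $\fb$-self-adjoint operator with form $\fa$, and put $Q_{\fa,\fb}(V)=\fb(L^{\alpha/2}V,L^{\alpha/2}V)$. Results of the following kind were proved for Laplacians in \cite{BBHM22,BHM20}.

\begin{lemma}\label{lem:form}
$Q_{\fa,\fb}$ is equivalent to $\|\cdot\|_{H^\alpha}^2$, with constants depending only on the equivalence constants of $\fa$ and $\fb$. As a bounded quadratic form on $H^\alpha$, it depends analytically on $(\fa,\fb)$.
\end{lemma}

\begin{proof}
The case $\alpha=0$ is trivial. For $\alpha>0$, the spectral theorem gives
\[
Q_{\fa,\fb}(V)=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\lambda^{\alpha-1}K_\lambda(V)\,d\lambda,
\]
where
\[
K_\lambda(V)=\min_{U\in H^1}\big(\fb(V-U,V-U)+\lambda^{-1}\fa(U,U)\big).
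\]
Comparing with the standard pair proves the first claim.

Give $L^2\oplus H^1$ the inner product $\fb\oplus\lambda^{-1}\fa$, and let $\Pi$ be the orthogonal projection onto $\{(-U,U):U\in H^1\}$. Then $K_\lambda(V)=|z|^2$, where $z=(1-\Pi)(V,0)$. A perturbation of $(\fa,\fb)$ of relative norm $\delta<1$ is represented by a symmetric operator $B$ with $\|B\|\le\delta$, for every $\lambda$. It changes the minimum to
\[
|z|^2+\langle Bz,z\rangle-\big\langle(1+\Pi B\Pi)^{-1}\Pi Bz,\Pi Bz\big\rangle .
\]
In the Neumann expansion, the term of degree $n$ in $B$ is bounded by $\delta^nK_\lambda(V)$. Integration in $\lambda$ gives a norm-convergent power series.
\end{proof}

The last term of \eqref{eq:G} is $Q_f(\nabla^jh)$, where $Q_f$ corresponds to the forms $\fb_f=\|U\|^2_{L^2(f)}$ and $\fa_f=\fb_f+\|\nabla U\|^2_{L^2(f)}$. For any finite $p_*>m$ and any $\varepsilon>0$, the H\"older and Sobolev inequalities give
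\[
\|\Gamma_fU\|_{L^2}\le\|\Gamma_f\|_{L^{p_*}}\big(\varepsilon\|U\|_{H^1}+C_\varepsilon\|U\|_{L^2}\big).
\]
So $Q_f$ depends smoothly on $f\in\tI^{k'}$, and
\begin{equation}\label{eq:Qequiv}
Q_f\asymp\|\cdot\|^2_{H^\alpha}\quad\text{uniformly on nondegenerate sets bounded in }W^{2,p_*}.
\end{equation}
Paths will be of class $H^1([0,1],H^k)$, with energy $E(f)=\int_0^1\|\dot f\|_f^2\,dt$. The distance $\dist\in[0,\infty]$ is the infimum of the lengths of paths in $\I^k$, or equivalently of $E^{1/2}$.

\begin{lemma}\label{lem:metric}
\begin{enumerate}[(i)]
\item $G$ is $C^\infty$ on $\tI^k$ for even $q$, and $C^3$ for odd $q$. In both cases $G_f$, $DG_f$ and $D^2G_f$, as bounded multilinear forms on $H^k$, depend smoothly on $f\in\tI^{k+1}$.
\item On a controlled set, $\|h\|_f\asymp\|h\|_{H^k}$ uniformly.
\item Let $f_n$ be paths in a controlled set, with bounded energy. Then a subsequence converges in $C([0,1],H^{k'})$ to a path $f$ in $\tI^k$ with $E(f)\le\liminf E(f_n)$.
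\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:nablasmooth} and Lemma~\ref{lem:form}, only the weight needs attention. Since $\nabla h\in L^\infty$, it suffices to treat the weight as an element of $L^1$. It equals $\Phi(y_f)$, where $\Phi(y)=(1+|y|^2)^{q/2}$ and $y_f=\bar g(f)^{1/2}\mc$. The map $f\mapsto y_f$ is smooth from $\tI^{k'}$ to $L^p$. If $q$ is even, $\Phi$ is a polynomial of degree $q<p$. If $q$ is odd, then $q\ge3$ and $|D^i\Phi(y)|\le C(1+|y|)^{q-i}$, so $\Phi:L^p\to L^1$ is $C^3$.

Moreover, $f\mapsto y_f$ is smooth from $\tI^{k+1}$ to $L^\infty$, and hence so is $f\mapsto D^i\Phi(y_f)$. The first two derivatives of the weight are products of these functions with at most two factors in $L^p\subset L^2$, each depending smoothly on $f$. This gives the second claim.

(ii) The upper bound follows from the multiplication theorem and \eqref{eq:Qequiv}. For the lower bound, write
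\[
\nabla^j-\partial^j=\sum_{i=0}^{j-1}\partial^{j-1-i}(\nabla-\partial)\nabla^i .
\]
For $i\ge1$, multiplication by $\Gamma_f\in H^{k-2}$ maps $H^{k'-i}$ to $H^{k-i-1}$. For $i=0$, multiplication by $\Gamma_f^0\in H^{k-1}$ maps $H^{k'}$ to $H^{k-1}$. Therefore
\[
\|\nabla^jh-\partial^jh\|_{H^\alpha}\le C\|h\|_{H^{k'}}\le\varepsilon\|h\|_{H^k}+C_\varepsilon\|h\|_{L^2}.
\]
We conclude by \eqref{eq:Qequiv} and $\|h\|_{H^k}\le C(\|\partial^jh\|_{H^\alpha}+\|h\|_{L^2})$.

(iii) By (ii), the paths are bounded in $H^1([0,1],H^k)$. Take a subsequence that realizes the lower limit, converges weakly in this space, and converges in $C([0,1],H^{k'})$. The limit $f$ lies in $\tI^k$ by nondegeneracy.

The tensors $\nabla^j_{f_n}\dot f_n$ are bounded in $L^2([0,1],H^\alpha)$. By \eqref{eq:nablasmooth} they converge weakly to $\nabla^j_f\dot f$ in $L^2([0,1],H^{k'-j})$, and hence also in $L^2([0,1],H^\alpha)$. The forms $Q_{f_n(t)}$ converge in norm, uniformly in $t$. So do the first two terms of \eqref{eq:G}, as forms on $H^k$. The claim follows because a fixed nonnegative bounded form is weakly lower semicontinuous.
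\end{proof}

By (ii), $G$ is a strong metric, so $\dist$ induces the manifold topology \cite[VII, Prop.~6.1]{Lang}. It is invariant under smooth diffeomorphisms by construction, and under $\Diff^k(M)$ by density.

We will need the no-loss-no-gain principle of \cite{EM70,Br17} also for fractional gains. Let $X_1,\dots,X_\nu$ be the coordinate fields of a finite atlas, cut off outside smaller charts that still cover $M$. Let $\phi^i_\tau$ be their flows. For $0<\theta<1$ and small $\tau_0>0$,
\begin{align}
\|z\|^2_{H^{r+1}}&\asymp\|z\|^2_{H^r}+\sum_i\|X_iz\|^2_{H^r},\label{eq:gain1}\\
\|z\|^2_{H^{r+\theta}}&\asymp\|z\|^2_{H^r}+\sum_i\int_0^{\tau_0}\|z\circ\phi^i_\tau-z\|^2_{H^r}\frac{d\tau}{\tau^{1+2\theta}} .\label{eq:gain2}
\end{align}
In \eqref{eq:gain2}, the right side is bounded by the left by interpolation. The converse follows from Plancherel's theorem in the smaller charts, where the flows are translations.

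\begin{lemma}\label{lem:noloss}
Let $r\ge k$, and let $F$ be a $C^1$ map from an open, reparametrization-invariant subset $\mathcal V$ of $H^r$ to $H^r$, with $F(z\circ\varphi)=F(z)\circ\varphi$ for smooth diffeomorphisms $\varphi$. Then $F:\mathcal V\cap H^{r+\theta}\to H^{r+\theta}$ is well defined and continuous for $0<\theta\le1$. If $F$ depends in a jointly $C^1$ way on a real parameter, the continuity is joint.
\end{lemma}

\begin{proof}
For $\theta=1$, differentiate the equivariance along $\phi^i_\tau$ to get
\begin{equation}\label{eq:equiv}
X_iF(z)=DF(z)X_iz,
\end{equation}
and use \eqref{eq:gain1}. For $\theta<1$, let $z_n\to z$ in $H^{r+\theta}$. As $F$ is Lipschitz near $z$ in $H^r$, for large $n$ and small $\tau_0$ we have
\[
\|F(z_n)\circ\phi^i_\tau-F(z_n)\|_{H^r}\le C\|z_n\circ\phi_\tau^i-z_n\|_{H^r},\qquad 0\le\tau\le\tau_0,
\]
and likewise for $z$. The differences on the left converge in $H^r$ for each $\tau$, and the right sides converge in $L^2(\tau^{-1-2\theta}d\tau)$. Dominated convergence and \eqref{eq:gain2} give $F(z_n)\to F(z)$ in $H^{r+\theta}$. A parameter does not affect the argument.
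\end{proof}

Finally, we recall the version of the Michael--Simon inequality \cite{MS73} for curved targets. Here $|\cdot|$ denotes the induced volume of a set.

\begin{theorem}[{\cite[Theorem~2.1]{HS74}}]\label{thm:HS}
There are $v_0>0$ and $C$, depending only on $m$, an upper bound for the sectional curvature of $N$, and a lower bound for its injectivity radius, with the following property. For every smooth immersion $f:M\to N$ and every Lipschitz function $u\ge0$ with $|\operatorname{supp}u|\le v_0$,
\[
\|u\|_{L^{m/(m-1)}(f)}\le C\int_M|\nabla u|+|\mc|\,u\vol .
\]
\end{theorem}

The theorem is stated in \cite{HS74} for $C^1$ functions, and extends to Lipschitz functions by mollification.

\section{Proof of the main result}

\subsection{Estimates}\label{sec:est}

We begin with an interpolation inequality. The case $\alpha=0$ is due to Hamilton \cite[\S12]{Ha82}. For $\alpha>0$ we split a section at a frequency tied to the level under consideration, a device used for Sobolev embeddings in \cite{CX97,Le03}.

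\begin{lemma}\label{lem:interp}
Let $\sigma=n+\alpha$, with $n\ge1$ an integer and $0\le\alpha<1$. Let $T$ be a smooth section of a Euclidean vector bundle with a metric connection, over any closed Riemannian $m$-manifold. If $|T|\le1$, then
\[
\int|\nabla^iT|^{2\sigma/i}\le C\int\big|\Delta^{\alpha/2}\nabla^nT\big|^2,\qquad1\le i\le n,
\]
where $C$ depends only on $m$ and $\sigma$.
\end{lemma}

\begin{proof}
Denote the left side by $I_i$. Put $A_i=I_i^{i/2\sigma}$ and $A_0=\sup|T|$. For $r\ge2$, integration by parts gives
\[
\int|\nabla U|^r\le(r-2+\sqrt m)\int|U|\,|\nabla U|^{r-2}|\nabla^2U| .
\]
With $U=\nabla^{i-1}T$ and $r=2\sigma/i$, H\"older's inequality yields $A_i^2\le CA_{i-1}A_{i+1}$ for $1\le i<n$. Hence $A_i\le CA_0^{1-i/n}A_n^{i/n}$, and so
\begin{equation}\label{eq:Ii}
I_i\le CI_n .
\end{equation}
It remains to bound $I_n$ when $\alpha>0$.

From now on let $U=\nabla^{n-1}T$, $V=\nabla U$ and $r=2\sigma/n$. Given $\lambda>0$, put $\tau=\lambda^{1/n}$. Write $V=V'+V''$, where $V'$ is the projection onto the eigenspaces of $\Delta$ with eigenvalue at most $\tau^2$, and set
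\[
R(\lambda)=\lambda^{-2}\int\tau^{-2}|\nabla V'|^2+|V''|^2 .
\]
A unit eigensection with eigenvalue $\mu$ contributes $\lambda^{-2}\min(\mu\tau^{-2},1)$ to $R$. Since $\lambda^{r-2}=\tau^{2\alpha}$, we obtain
\begin{equation}\label{eq:R}
\int_0^\infty\lambda^{r-1}R(\lambda)\,d\lambda=\frac{n}{2\alpha(1-\alpha)}\int|\Delta^{\alpha/2}V|^2 .
\end{equation}

Let $\rho(\lambda)=|\{|V|>\lambda\}|$, $S=\{|V'|>\lambda/4\}$ and $S_1=\{|V'|\ge\lambda/2\}$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\rho(\lambda)\le|S_1|+4R(\lambda),\qquad|S|\le\rho(\lambda/8)+64R(\lambda).
\end{equation}
Fix a smooth function $0\le\chi\le1$ that vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. The section $Z=\chi(|V'|/\lambda)V'/|V'|$ satisfies $|Z|\le1$ and $|\nabla Z|\le C\lambda^{-1}|\nabla V'|$, and both $Z$ and $\nabla Z$ vanish outside $S$. Since $V'=\nabla U-V''$,
\[
\frac\lambda2|S_1|\le\int\langle V',Z\rangle=\int\langle U,\nabla^*Z\rangle-\langle V'',Z\rangle\le C\int_S\lambda^{-1}|U||\nabla V'|+|V''| .
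\]
Divide by $\lambda$ and apply Young's inequality. For any $\varepsilon\in(0,1)$ this gives
\[
|S_1|\le\varepsilon\int_S\big(1+\tau^{2-2n}|U|^2\big)+C_\varepsilon R(\lambda)\le2\varepsilon|S|+\varepsilon J(\lambda)+C_\varepsilon R(\lambda),
\]
where
\[
J(\lambda)=\tau^{2-2n}\int_{\{|U|>\tau^{n-1}\}}|U|^2 .
\]
If $n=1$, then $J=0$, because $|T|\le1$. If $n\ge2$, Fubini's theorem and \eqref{eq:Ii} give
\[
\int_0^\infty\lambda^{r-1}J(\lambda)\,d\lambda=\frac n{2+2\alpha}I_{n-1}\le CI_n .
\]
By \eqref{eq:cheb},
\[
\rho(\lambda)\le2\varepsilon\rho(\lambda/8)+\varepsilon J(\lambda)+C_\varepsilon R(\lambda).
\]
Integrate against $r\lambda^{r-1}d\lambda$ and use \eqref{eq:R}. We get $I_n\le C\varepsilon I_n+C_\varepsilon\int|\Delta^{\alpha/2}V|^2$, with $C$ independent of $\varepsilon$. As $I_n$ is finite, a small $\varepsilon$ finishes the proof.
\end{proof}

For the rest of the paper, put
\[
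P=2(k-1)>m,\qquad p_0=p_1=\infty,\qquad p_i=\frac P{i-1}\quad(2\le i\le j).
\]
Then $p_i\ge2$ and $H^{k-i}\subset L^{p_i}$. The next lemma is our local counterpart of the scaling identity of \cite{GM26}. Absorbing a small curvature integral in the Michael--Simon inequality is a standard step in geometric flows (see \cite{KS02}), and the truncation argument is that of De Giorgi and Stampacchia.

\begin{lemma}\label{lem:scaling}
There are $\varepsilon_0,c>0$, depending only on $m$, $k$ and the bounds on $N$, with the following property. Let $f:M\to N$ be a smooth immersion, let $h$ be a smooth vector field along $f$ with $\max|\nabla h|=1$, and let $\Omega=\{|\nabla h|>\frac12\}$. If
\[
|\Omega|+\int_\Omega|\mc|^m\vol\le\varepsilon_0,
\]
then
\[
\int_M|\Delta^{\alpha/2}\nabla^jh|^2\vol\ge c\,|\Omega|^{(m+2-2k)/m}.
\]
\end{lemma}

\begin{proof}
The function $u=|\nabla h|$ is Lipschitz, with $|\nabla u|\le|\nabla^2h|$ almost everywhere. For $\frac12<t<1$, let $u_t=(u-t)_+$ and $\Omega_t=\{u>t\}$. Since $u_t$ is supported in $\Omega$,
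\[
\int|\mc|u_t\vol\le\varepsilon_0^{1/m}\|u_t\|_{L^{m/(m-1)}(f)} .
\]
For small $\varepsilon_0$, Theorem~\ref{thm:HS} therefore gives $\|u_t\|_{L^{m/(m-1)}(f)}\le C\int_{\Omega_t}|\nabla u|\vol$.

Put $Y(t)=\int u_t\vol>0$ and $\delta=\frac1m-\frac1P>0$. Two applications of H\"older's inequality give
\[
Y(t)\le K|\Omega_t|^{1+\delta},\qquad K=C\|\nabla^2h\|_{L^P(f)} .
\]
As $Y'=-|\Omega_t|$ almost everywhere, it follows that
\[
-\big(Y^{\delta/(1+\delta)}\big)'\ge\frac{\delta}{1+\delta}K^{-1/(1+\delta)} .
\]
Integrating over $(\frac12,1)$ and using $Y(\frac12)\le|\Omega|$, we find $K|\Omega|^\delta\ge c$. This says that
\[
\int|\nabla^2h|^P\vol\ge c\,|\Omega|^{1-P/m}.
\]
Now apply Lemma~\ref{lem:interp} with $T=\nabla h$, $\sigma=k-1$ and $i=1$.
\end{proof}

\begin{cor}\label{cor:uniform}
There is a constant $C$ such that, for all $f\in\I^k$ and $h\in T_f\I^k$,
\begin{equation}\label{eq:uniform}
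\|\nabla^ih\|_{L^{p_i}(f)}\le C\|h\|_f,\qquad1\le i\le j .
\end{equation}
\end{cor}

\begin{proof}
Both sides are continuous on $T\I^k$, so we may assume that $f$ and $h$ are smooth. For $i=1$, normalize so that $\max|\nabla h|=1$, and put $e=\|h\|_f^2$. The weight in \eqref{eq:G} is at least $\max(1,|\mc|^m)$, so
\[
|\Omega|+\int_\Omega|\mc|^m\vol\le8e .
\]
Either $8e>\varepsilon_0$, or Lemma~\ref{lem:scaling} gives $e\ge c(8e)^{1-P/m}$. In both cases $e$ is bounded below by a positive constant. This proves the case $i=1$. For $i\ge2$, apply Lemma~\ref{lem:interp} to $T=\nabla h/(C\|h\|_f)$.
\end{proof}

We can now prove the estimate from which the theorem follows.

\begin{lemma}\label{lem:balls}
Every metric ball in $(\I^k,\dist)$ is controlled.
\end{lemma}

\begin{proof}
Let $B=B_R(f_0)$. Each point of $B$ is reached from $f_0$ by a path of length less than $R$, and this path lies in $B$. Constants below may depend on $f_0$ and $R$. We will repeatedly use the following consequence of Gr\"onwall's inequality. If a continuous norm $\|\cdot\|_*$ on $H^k$ satisfies
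\begin{equation}\label{eq:gronwall}
\|h\|_*\le C(1+\|f\|_*)\|h\|_f\qquad\text{for all }f\in B,\ h\in T_f\I^k,
\end{equation}
then $\|f\|_*$ is bounded on $B$, and hence $\|h\|_*\le C\|h\|_f$ on $B$.

\emph{Step 1: nondegeneracy.} Along a path, the metric $g=f^*\bar g$ satisfies $\partial_tg(v,v)=2\bar g(\nabla_v\dot f,df(v))$. By \eqref{eq:uniform},
\[
|\partial_t\log g(v,v)|\le C\|\dot f\|_f .
\]
The induced metrics are therefore uniformly equivalent on $B$. In particular, their diameters are bounded above and their volumes are bounded below. Since $|\nabla|h||\le|\nabla h|$,
\[
\|h\|_{L^\infty(f)}\le\operatorname{diam}(M,g)\,\|\nabla h\|_{L^\infty(f)}+|M|^{-1/2}\|h\|_{L^2(f)}\le C\|h\|_f .
\]
Thus each $f\in B$ stays within a bounded distance of $f_0$. As $N$ is complete, the images lie in one compact set, and $B$ is nondegenerate. In particular, the norms $L^{p_i}(f)$ and $L^{p_i}$ are uniformly equivalent on $B$.

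\emph{Step 2: integer derivatives.} By \eqref{eq:conn} and induction on $i$, the difference $\nabla^ih-\partial^ih$ is a finite sum of terms
\begin{equation}\label{eq:terms}
F(x,f,\partial f)\,\partial^{a_1}f\cdots\partial^{a_n}f\;\partial^bh,\qquad n\ge0,\quad a_\mu\ge2,\quad0\le b<i,
\end{equation}
with $F$ smooth. Each term has \emph{degree} $\sum_\mu(a_\mu-1)+(b-1)_+\le i-1$. Indeed, a derivative or a factor $\Gamma_f$ raises the degree by at most one.

Put $\|z\|_{(i)}=\sum_{b=0}^i\|\partial^bz\|_{L^{p_b}}$. We claim that on $B$
\begin{equation}\label{eq:induct}
\|f\|_{(i)}\le C,\qquad\|h\|_{(i)}\le C\|h\|_f,\qquad1\le i\le j .
\end{equation}
The case $i=1$ follows from Step 1 and \eqref{eq:uniform}. Assume the claim for $i-1$. If all $a_\mu<i$, H\"older's inequality bounds the term \eqref{eq:terms} in $L^{p_i}$ by $C\|h\|_f$. If some $a_\mu=i$, the degree bound forces $n=1$ and $b\le1$, and the term is bounded in $L^{p_i}$ by $C\|f\|_{(i)}\|h\|_f$. Together with \eqref{eq:uniform}, this gives \eqref{eq:gronwall} for $\|\cdot\|_{(i)}$, and the claim follows. If $\alpha=0$, then $p_j=2$ and we are done.

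\emph{Step 3: the fractional derivative.} Let $\alpha>0$. By Step 2, $B$ is bounded in $W^{2,P}$. So \eqref{eq:Qequiv} gives $\|\nabla^jh\|_{H^\alpha}\le C\|h\|_f$. It remains to estimate the terms \eqref{eq:terms} with $i=j$ in $H^\alpha$.

Suppose first that all $a_\mu<j$. The derivative of such a term consists of terms of degree at most $j$, whose factors have order at most $j$. By \eqref{eq:induct}, the term is bounded in $W^{1,P/j}$ by $C\|h\|_f$. We have $1<P/j<2$, and $W^{1,P/j}\subset H^\alpha$ because
\[
\Big(1-\frac{mj}P\Big)-\Big(\alpha-\frac m2\Big)=(1-\alpha)\Big(1-\frac mP\Big)>0 .
\]
The remaining terms are products of $\partial^jf$ with $F\,\partial^bh$, where $b\le1$. By \eqref{eq:induct}, $\|F\,\partial^bh\|_{W^{1,P}}\le C\|h\|_f$. Since $P>\max(m,2)$, multiplication by $W^{1,P}$ is bounded on $L^2$ and on $H^1$, and hence on $H^\alpha$. These terms are therefore bounded in $H^\alpha$ by $C\|f\|_{H^k}\|h\|_f$.

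We have proved \eqref{eq:gronwall} for the $H^k$-norm, so $B$ is bounded in $H^k$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

We prove (a) in Proposition~\ref{prop:metric}, (b) in Proposition~\ref{prop:geo}, and (c)--(f) in Proposition~\ref{prop:min}. The proofs use only Lemmas~\ref{lem:metric}, \ref{lem:noloss} and \ref{lem:balls}.

\begin{prop}\label{prop:metric}
$(\I^k,\dist)$ is a complete metric space.
\end{prop}

\begin{proof}
A tail of a Cauchy sequence lies in a ball, and almost minimizing paths between its terms lie in a larger ball. By Lemmas~\ref{lem:balls} and \ref{lem:metric}(ii), the sequence is Cauchy in $H^k$. Its limit belongs to $\I^k$, since the ball is nondegenerate and $N$ is closed in $\R^D$. As $G$ is strong, the sequence also converges with respect to $\dist$.
\end{proof}

\begin{prop}\label{prop:geo}
Let $l\in[k,\infty]$. For every initial condition in $T\I^l$, the geodesic equation has a unique solution $\R\to\I^l$.
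\end{prop}

\begin{proof}
Put $\U^r=\tI^r\times H^r$. The geodesic spray of $G$ on $\U^k$ is $S(f,v)=(v,-\Xi_f(v,v))$, where
\[
2G_f(\Xi_f(v,v),w)=2DG_f[v](v,w)-DG_f[w](v,v).
\]
By Lemma~\ref{lem:metric}, $S$ is $C^2$. Both $S$ and its local flow are equivariant. The isometry $f\mapsto\iota\circ f$ has fixed-point set $\I^k$. By uniqueness, geodesics tangent to $\I^k$ stay in it, and so they are the geodesics of $\I^k$.

Let $f:[0,t_*)\to\I^k$ be a geodesic, with $t_*<\infty$. It has constant speed, so it stays in a ball, and $\dot f$ is bounded in $H^k$. Hence $f(t)$ converges in $\I^k$ as $t\to t_*$. Near the limit $\Xi$ is bounded, so $\ddot f$ is bounded and $\dot f$ converges as well. The geodesic thus extends past $t_*$. This settles the case $l=k$.

Next we claim that $S$ is a smooth vector field on $\U^{k+n}$ for every integer $n\ge1$. By Lemma~\ref{lem:metric}(i), both $S(z)\in H^k$ and $DS(z)\in\mathcal L(H^k,H^k)$ depend smoothly on $z\in\U^{k+1}$. So \eqref{eq:equiv} and \eqref{eq:gain1} give the claim for $n=1$. The same two formulas give the step from $n$ to $n+1$.

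Consider the following statement for an integer $n\ge0$: the flow of $S$ preserves $\U^{k+n}$ for as long as it exists in $\U^k$, and is a $C^1$ flow there. It holds for $n=0$. If it holds for $n$, apply Lemma~\ref{lem:noloss} with $r=k+n$ to the flow and to $S$. For $0<\theta\le1$, we find that integral curves starting in $\U^{k+n+\theta}$ remain in this space and are $C^1$ curves in it. For $\theta=1$ they are the integral curves of a smooth vector field on $\U^{k+n+1}$, so the statement holds for $n+1$.

This covers all finite $l$. For smooth data, the solution is a smooth curve in every $H^{k+n}$, which gives $l=\infty$.
\end{proof}

\begin{prop}\label{prop:min}
Assertions (c)--(f) of Conjecture~\ref{conj} hold.
\end{prop}

\begin{proof}
In both $\I^k$ and $\Sh^k$, the points at finite distance from a given point form an open connected set. These sets are therefore the components.

(c) Take an energy-minimizing sequence of paths from $f_0$ to $f_1$. They lie in one ball. By Lemmas~\ref{lem:balls} and \ref{lem:metric}(iii), a subsequence converges to a path of minimal energy, which lies in $\I^k$ because $N$ is closed. It satisfies the Euler--Lagrange equation, and so it is a minimizing geodesic.

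(e) Let $d<\infty$ be the infimum. Choose $\varphi_n\in\Diff^k(M)$ and paths from $f_0$ to $f_1\circ\varphi_n$ whose energies tend to $d^2$. As in (c), a subsequence converges to a path of energy at most $d^2$, ending at some $\tilde f\in\I^k$.

The immersions $f_1\circ\varphi_n$ form a nondegenerate set, so the $\varphi_n$ are uniformly bi-Lipschitz. A further subsequence converges uniformly to a bi-Lipschitz homeomorphism $\varphi$, and $\tilde f=f_1\circ\varphi$. Given $x\in M$, choose a linear map $\pi:\R^D\to\R^m$ such that $\pi\circ f_1$ is an $H^k$-diffeomorphism near $\varphi(x)$. Near $x$ we then have
\[
\varphi=(\pi\circ f_1)^{-1}\circ\pi\circ\tilde f .
\]
Hence $\varphi$ is $C^1$. Being bi-Lipschitz, it is a $C^1$-diffeomorphism, and the same formula shows that it is of class $H^k$. It preserves orientation if the $\varphi_n$ do. Thus $\varphi\in\Diff^k(M)$ and $\dist(f_0,f_1\circ\varphi)=d$.

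(d) By (e), the quotient distance separates points. Given a Cauchy sequence in $\Sh^k$, pass to a subsequence whose consecutive distances are less than $2^{-n}$. By invariance, we can successively choose representatives with the same property. These converge by Proposition~\ref{prop:metric}, and so do their classes.

(f) Join $f_0$ to an optimally reparametrized $f_1\circ\varphi$ by a minimizing geodesic. The projection to $\Sh^k$ is $1$-Lipschitz and preserves the distance between these endpoints. The projected path is therefore a shortest path.
\end{proof}

\subsection{Closed curves}\label{sec:curves}

Let $m=1$, $q=0$ and $k>\frac32$. Since the arc-length form $ds$ is parallel, we may regard $\nabla$ as the operator $|f'|_{\bar g}^{-1}(\partial+\Gamma_f^0)$ on vector fields along $f$. Its coefficients lie in the algebra $H^{k-1}$. Fix $k'$ as before.

The forms $\fa_f$ and $\fb_f$ now involve only $f$ and $f'$. So $Q_f$ is smooth on $\tI^{k'}$, and \eqref{eq:Qequiv} holds on every nondegenerate set. Statement \eqref{eq:nablasmooth} follows from the multiplication theorem. Parts (i) and (iii) of Lemma~\ref{lem:metric} then follow as before, with no weight to consider. For the lower bound in (ii), iterate
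\[
\|U\|_{H^r}\le C\big(\|\nabla U\|_{H^{r-1}}+\|U\|_{H^{r-1}}\big),\qquad1\le r\le k,
\]
and absorb $\|h\|_{H^{k-1}}$ by interpolation. It remains to prove Lemma~\ref{lem:balls}. We first replace Lemma~\ref{lem:scaling} by the following estimate, which follows the holonomy argument of \cite[Section~4]{BMM23}.

\begin{lemma}\label{lem:curves}
For $m=1$ we have $\|\nabla h\|_{L^\infty(f)}\le C\|h\|_f$, with $C$ independent of $f\in\I^k$.
\end{lemma}

\begin{proof}
We may assume that $f$ is smooth. Let $\ell$ be its length. After complexification, $\nabla$ has an orthonormal basis of eigensections of constant norm $\ell^{-1/2}$. The eigenvalues are $\sqrt{-1}\,\xi$, where
\[
\xi=\frac{2\pi n+\theta_a}{\ell},\qquad n\in\mathbb Z,\quad1\le a\le\dim N,
\]
and $\theta_a\in[-\pi,\pi]$ are the rotation angles of the holonomy. By the Cauchy--Schwarz inequality,
\[
\|\nabla h\|^2_{L^\infty(f)}\le\frac1\ell\sum_{n,a}\frac{\xi^2}{1+|\xi|^{2k}}\;\|h\|_f^2 .
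\]
For $\ell\ge\ell_0>0$, the factor on the right is bounded by comparison with a convergent integral. For $\ell<\ell_0$, the terms with $n\neq0$ contribute at most $C\ell^{2k-3}$. If $\ell_0$ is small in terms of the bounds on $N$, the curve spans a geodesic cone of area at most $C\ell^2$. The curvature bound then gives $|\theta_a|\le C\ell^2$, so the terms with $n=0$ contribute at most $C\ell$.
\end{proof}

If $k\ge2$, Lemmas~\ref{lem:curves} and \ref{lem:interp} give \eqref{eq:uniform}, and the proof of Lemma~\ref{lem:balls} applies unchanged.

If $k<2$, Step 1 still applies. It shows that a ball is nondegenerate and that $\|h\|_{W^{1,\infty}}\le C\|h\|_f$ on it. By \eqref{eq:Qequiv}, also $\|\nabla h\|_{H^\alpha}\le C\|h\|_f$. Now write $h'=|f'|_{\bar g}\nabla h-\Gamma^0_fh$. The two coefficients are bounded, and their $H^\alpha$-norms are at most $C(1+\|f\|_{H^k})$. The product estimate
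\[
\|uv\|_{H^\alpha}\le C\big(\|u\|_{L^\infty}\|v\|_{H^\alpha}+\|u\|_{H^\alpha}\|v\|_{L^\infty}\big)
\]
then gives \eqref{eq:gronwall} for the $H^k$-norm.

Thus Lemma~\ref{lem:balls} holds for curves, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark*}
The bound on the injectivity radius cannot be replaced by completeness of $N$. Let a closed horocycle move down a hyperbolic cusp with unit normal velocity $h$. Then $|\nabla^ih|=1$ for all $i$, while the length of the horocycle decays like $e^{-t}$. So $\|h\|_f\le Ce^{-t/2}$, and the path has finite length although it leaves every compact subset of $N$.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{BBHM22} M.~Bauer, M.~Bruveris, P.~Harms, and P.~W. Michor. Smooth perturbations of the functional calculus and applications to Riemannian geometry on spaces of metrics. \emph{Comm. Math. Phys.} 389, 2022.

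\bibitem{BHM11} M.~Bauer, P.~Harms, and P.~W. Michor. Sobolev metrics on shape space of surfaces. \emph{J. Geom. Mech.} 3, 2011.

\bibitem{BHM20} M.~Bauer, P.~Harms, and P.~W. Michor. Fractional Sobolev metrics on spaces of immersions. \emph{Calc. Var. Partial Differential Equations} 59, 2020.

\bibitem{BHM24} M.~Bauer, P.~Heslin, and C.~Maor. Completeness and geodesic distance properties for fractional Sobolev metrics on spaces of immersed curves. \emph{J. Geom. Anal.} 34, Paper No.~214, 2024.

\bibitem{BMM23} M.~Bauer, C.~Maor, and P.~W. Michor. Sobolev metrics on spaces of manifold-valued curves. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 24:1895--1948, 2023.

\bibitem{BMW25} M.~Bauer, C.~Maor, and B.~Wirth. Completeness of reparametrization-invariant Sobolev metrics on the space of surfaces. arXiv:2512.01566, 2025.

\bibitem{BH21} A.~Behzadan and M.~Holst. Multiplication in Sobolev spaces, revisited. \emph{Ark. Mat.} 59, 2021.

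\bibitem{Br15} M.~Bruveris. Completeness properties of Sobolev metrics on the space of curves. \emph{J. Geom. Mech.} 7, 2015.

\bibitem{Br17} M.~Bruveris. Regularity of maps between Sobolev spaces. \emph{Ann. Global Anal. Geom.} 52, 2017.

\bibitem{BMM14} M.~Bruveris, P.~W. Michor, and D.~Mumford. Geodesic completeness for Sobolev metrics on the space of immersed plane curves. \emph{Forum Math. Sigma} 2, 2014.

\bibitem{CX97} J.-Y. Chemin and C.-J. Xu. Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de vecteurs sous-elliptiques. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 30, 1997.

\bibitem{EM70} D.~G. Ebin and J.~Marsden. Groups of diffeomorphisms and the motion of an incompressible fluid. \emph{Ann. of Math. (2)} 92, 1970.

\bibitem{GM26} R.~Gelman and C.~Maor. On the metric completion of immersed open curves. arXiv:2609.17719, 2026.

\bibitem{Ha82} R.~S. Hamilton. Three-manifolds with positive Ricci curvature. \emph{J. Differential Geom.} 17, 1982.

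\bibitem{HS74} D.~Hoffman and J.~Spruck. Sobolev and isoperimetric inequalities for Riemannian submanifolds. \emph{Comm. Pure Appl. Math.} 27, 1974; correction, 28, 1975.

\bibitem{IKT13} H.~Inci, T.~Kappeler, and P.~Topalov. On the regularity of the composition of diffeomorphisms. \emph{Mem. Amer. Math. Soc.} 226, no.~1062, 2013.

\bibitem{KS02} E.~Kuwert and R.~Sch\"atzle. Gradient flow for the Willmore functional. \emph{Comm. Anal. Geom.} 10, 2002.

\bibitem{Lang} S.~Lang. \emph{Fundamentals of Differential Geometry}. Springer, 1999.

\bibitem{Le03} M.~Ledoux. On improved Sobolev embedding theorems. \emph{Math. Res. Lett.} 10, 2003.

\bibitem{MS73} J.~H. Michael and L.~M. Simon. Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$. \emph{Comm. Pure Appl. Math.} 26, 1973.

\end{thebibliography}

\end{document}
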